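\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbS}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmo}{\mathrm{BMO}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{NON-EXISTENCE OF EQUILIBRIA IN A ONE-ASSET MARKET WITH TRANSACTION COSTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two mean-variance agents who share risk by trading one risky asset subject to
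quadratic transaction costs. The price and volatility of the asset are determined by market
clearing. A Radner equilibrium is known to exist if the risk aversions are close to each other
or if the data are linear in the underlying Brownian motion. We show that existence fails in
general. For any two distinct risk aversions, any level of costs and any horizon, we construct
an asset in zero net supply with a bounded dividend, together with bounded endowments, for which
no equilibrium has a bounded price. The associated quadratic forward-backward system satisfies
uniform a priori bounds, but it has no bounded solution because the price would have to jump
at a deterministic time.
\end{abstract}

\section{Introduction}

The subject of this paper is the forward-backward stochastic differential equation (FBSDE)
\begin{equation} \label{hmp}
\begin{aligned}
d\varphi_t &= \dot\varphi_t\,dt, && \varphi_0=0,\\
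d\dot\varphi_t &= \tfrac{1}{2\lambda}\big((\gamma^1+\gamma^2)\varphi_t v_t^2
+(\gamma^1\beta^1_t-\gamma^2\beta^2_t)v_t\big)dt+\dot Z_t\,dW_t, \quad && \dot\varphi_T=0,\\
dP_t &= \tfrac12\big((\gamma^1-\gamma^2)\varphi_t v_t^2
+(\gamma^1\beta^1_t+\gamma^2\beta^2_t)v_t\big)dt+v_t\,dW_t, && P_T=D,
\end{aligned}
\end{equation}
driven by a one-dimensional Brownian motion $W$. It was derived by Herdegen et al.\ (2021),
and describes the Radner equilibria of a market in which two agents trade an asset with terminal
dividend $D$, here taken to be in zero net supply. Agent $i$ has risk aversion $\gamma^i$,
receives the endowment $\int\beta^i dW$ and pays a cost of $\lambda/2$ times the squared
trading rate. The unknowns are the position $\varphi$ of the first agent, the price $P$ and
its volatility $v$.

If the volatility is an exogenous constant, the equilibrium conditions are linear, and they
were solved by Bouchard et al.\ (2018). Endogenous volatility makes them quadratic and fully
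coupled. Herdegen et al.\ (2021) proved existence for general data in BMO spaces under the
condition that $\gamma^1$ and $\gamma^2$ are sufficiently close. Muhle-Karbe et al.\ (2023)
removed this condition when the dividend and the endowment volatilities are linear in $W$, in
which case the problem reduces to Riccati equations. Gonon et al.\ (2021) treated the system
and its versions for other costs numerically. As far as we know, it has remained open whether
an equilibrium exists for general bounded data and arbitrary risk aversions.

We give a negative answer. Theorem \ref{thm:main} shows that for all $\gamma^1\neq\gamma^2$
and $\lambda,T>0$, there are a bounded dividend and bounded endowments for which no
equilibrium has a bounded price, a volatility in BMO or an equivalent martingale measure.
Unsolvable equations are known among linear FBSDEs (see Ma et al., 2015) and
multidimensional quadratic BSDEs (Frei and dos Reis, 2011). In those examples an a priori bound
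breaks down. In contrast, the solutions of \eqref{hmp} are bounded in terms of the data. Moreover, the
nonlinearity of \eqref{hmp} is fixed, and only the random inputs $D,\beta^1,\beta^2$ are at our disposal.

The idea is to release information during short time windows separated by pauses. In a window
the position barely moves, and a contraction argument shows that the dependence of the trading
rate and the price on the position is close to an explicit one. Such decoupling fields can be
pasted together backwards in time, as in Delarue (2002) and Ma et al.\ (2015). We arrange infinitely
many windows, accumulating from the right at a time $\tau$, so that on an event of
probability $1/2$ the price at $\tau$ has to stay away from zero. The data on $[0,\tau]$ then force it to
vanish. The first part imitates the way in which small noise expels a particle from an
unstable point; see Bafico and Baldi (1982), and for shocks of Burgers' equation, Eyink and Drivas
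(2015) and Delarue and Foguen Tchuendom (2020). That an equilibrium can fail to exist for lack
of a public lottery at one particular date was observed for multi-stage games by Harris et al.\ (1995).

Section \ref{sec:eq} defines equilibria and brings \eqref{hmp} into a form without parameters.
Section \ref{sec:blocks} computes the effect of windows and pauses. In Section \ref{sec:fronts},
they are combined to create and sharpen a steep transition in the price. The non-existence
theorem is proved in Section \ref{sec:main}.

\section{Equilibria and a normalized FBSDE} \label{sec:eq}

Let $(\F_t)_{0\le t\le T}$ be the augmented filtration of $W$. We use the following notation:
\begin{itemize}
\item $\E_t$: conditional expectation given $\F_t$
\item $\bbS^\infty$: the bounded continuous adapted processes, with the norm $\norm{\cdot}_\infty$
\item $\bbH^2$: the progressively measurable $\theta$ with $\E\int_0^T\theta_t^2dt<\infty$
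\item $\bbH^2_\bmo$: those with
$\norm{\theta}^2_\bmo:=\sup_\varrho\|\E_\varrho\int_\varrho^T\theta_t^2dt\|_\infty<\infty$, where
$\varrho$ runs through the stopping times.
\end{itemize}
Vectors in $\bbR^2$ are measured in the maximum norm.

\begin{definition}
Let $\beta^1,\beta^2\in\bbH^2$. An It\^o process $dP_t=\mu_tdt+v_tdW_t$ with $P_T=D$ and
$\mu=v\vartheta$ for some $\vartheta\in\bbH^2$ is an equilibrium if the problems
$$
\mbox{maximize}\quad
\E\int_0^T\Big(\mu_t\varphi_t-\frac{\gamma^i}{2}(v_t\varphi_t+\beta^i_t)^2
-\frac\lambda2\dot\varphi_t^2\Big)dt,\qquad i=1,2,
$$
over all $\varphi=\int_0^\cdot\dot\varphi_tdt$ with $\dot\varphi,v\varphi\in\bbH^2$
have solutions $\varphi^1,\varphi^2$ such that $\varphi^1+\varphi^2=0$.
\end{definition}

This is the notion of Herdegen et al.\ (2021) for zero supply and zero initial positions.
From now on, $\gamma^1\ne\gamma^2$. Given bounded random variables $\xi$ and
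$B=\int_0^Tb_tdW_t$, we put
\begin{equation} \label{data}
c_1=\sqrt{\frac{\lambda}{\gamma^1+\gamma^2}},\quad c_2=\frac{1}{(\gamma^2-\gamma^1)c_1},\quad
D=c_1\xi,\quad \gamma^2\beta^2=-\gamma^1\beta^1=\frac{\lambda c_2}{c_1}\,b.
\end{equation}
Note that $\norm{b}_\bmo\le\norm{B}_\infty$. For $X=\varphi/c_2$ and $S=P/c_1$, the dynamics in
\eqref{hmp} become
\begin{equation} \label{N}
dX_t=Y_tdt,\quad dY_t=\big(\tfrac12X_t\sigma_t^2-b_t\sigma_t\big)dt+Z_tdW_t,\quad
dS_t=-\tfrac12X_t\sigma_t^2dt+\sigma_tdW_t,
\end{equation}
with boundary conditions
\begin{equation} \label{bc}
X_0=0,\quad Y_T=0,\quad S_T=\xi.
\end{equation}
By a \emph{solution} of \eqref{N} we always mean bounded continuous adapted processes $X,Y,S$ satisfying
it for some progressively measurable $Z,\sigma$ with square-integrable paths.

We need two standard facts. First, if $\theta\in\bbH^2_\bmo$, the stochastic exponential of
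$\int\theta\,dW$ defines a probability measure $\bbQ\sim\bbP$. The BMO norms under $\bbP$
and $\bbQ$ are equivalent, with constants depending only on a bound for $\norm{\theta}_\bmo$
(Kazamaki, 1994, Theorems 2.3 and 3.6; Hu and Tang, 2016, Lemma A.4). So if $\zeta$ is bounded
and $|g|^{1/2}\in\bbH^2_\bmo$, the linear BSDE
$dN_t=-(\theta_t\nu_t+g_t)dt+\nu_tdW_t$, $N_T=\zeta$, has the unique bounded solution
$N_t=\E^{\bbQ}_t[\zeta+\int_t^Tg_rdr]$, and
\begin{equation} \label{lin}
\norm{N}_\infty+\norm{\nu}_\bmo\le C\big(\norm{\zeta}_\infty+\big\||g|^{1/2}\big\|^2_\bmo\big).
\end{equation}
Second, for bounded $X$ and a bounded terminal value, the last equation in \eqref{N} has a bounded
solution (Kobylanski, 2000). It\^o's formula for $e^{aS}$ with large $a$ shows that for every bounded
solution, $\norm{\sigma}_\bmo$ is bounded in terms of $\norm{X}_\infty$ and $\norm{S}_\infty$.
By the first fact, the solution is unique and $\norm{S}_\infty\le\norm{S_T}_\infty$.

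\begin{lemma} \label{lem:red}
If the economy \eqref{data} has an equilibrium with $P$ bounded or $v\in\bbH^2_\bmo$, then
\eqref{N}--\eqref{bc} has a solution. Every solution satisfies
\begin{equation} \label{XY}
X_tY_t\le\E_t\Big[X_{t'}Y_{t'}+\frac12\int_t^{t'}b_r^2dr\Big]\quad\mbox{for } t\le t',
\qquad\mbox{and}\qquad X_t^2\le t\norm{B}^2_\infty.
\end{equation}
\end{lemma}

\begin{proof}
If $P$ is bounded, It\^o's formula gives
$\E\int v^2dt\le\norm{P}_\infty^2+2\norm{P}_\infty\E\int|v\vartheta|dt$ along a localizing sequence.
So $v\in\bbH^2$ in both cases, and optimal trading rates may be perturbed by bounded
processes. With Fubini's theorem, the first order conditions read
$$
\lambda\dot\varphi^i_t=\E_t\int_t^Tg^i_rdr,\qquad g^i=\mu-\gamma^iv(v\varphi^i+\beta^i).
$$
By market clearing, $\int_0^\cdot(g^1+g^2)dr$ is a martingale. Hence $g^1+g^2=0$ and
$g^1=(g^1-g^2)/2$. It follows that $X=\varphi^1/c_2$, the continuous version $Y$ of
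$\dot\varphi^1/c_2$ and $S=P/c_1$ satisfy \eqref{N}--\eqref{bc}, and $Y$ is of class (D).

Let $X^K$ be $X$ truncated at $\pm K$. The drift of $X^KY$ is at least
$\frac12(X^K\sigma)^2-bX^K\sigma\ge-\frac12b^2$. So $X^KY+\frac12\int_0^\cdot b^2dr$ is a
submartingale, and $X^K_tY_t\le\norm{B}^2_\infty/2$. Letting $K\to\infty$ and integrating gives
$X_t^2\le t\norm{B}_\infty^2$, and then all of \eqref{XY}. By the two facts above, $S$ is
bounded if and only if $\sigma\in\bbH^2_\bmo$. So both properties hold, and $Y$ is bounded too.
The same argument gives \eqref{XY} for any solution.
\end{proof}

\section{Blocks and decoupling fields} \label{sec:blocks}

The data $\xi$ and $B$ will be assembled from independent pieces. In this section, we determine how
such pieces act on the relation between $X$ and $(Y,S)$. A \emph{field} is a $C^1$ map
$U=(u,s)$ from an interval to $\bbR^2$.

\begin{definition} \label{def:block}
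A block on $[t,t']$ is a triple $(\chi,\xi,B)$ of bounded functions of the increments of $W$ on
$[t,t']$ such that $\chi\in\{0,1\}$ and $B=\int_t^{t'}b_rdW_r$. It carries the field $V$ to the
field $U$ within radius $R$ if for every $H\in\F_t$, every solution of \eqref{N} on
$[t,t']\times H$ with
$$
|X|\le R\quad\mbox{and}\quad (Y_{t'},S_{t'})=(0,\xi)+\chi V(X_{t'})
$$
satisfies $(Y_t,S_t)=U(X_t)$ on $H$.
\end{definition}

Blocks can be translated in time. Adding a bounded $\F_t$-measurable variable to $S$ preserves
\eqref{N} on $[t,t']$. Moreover, on an event in $\F_t$ on which $Y_{t'}=0$ and $S_{t'}$ is
$\F_t$-measurable, uniqueness for the last equation gives $\sigma=0$, so that $(Y,S)$ is constant on $[t,t']$.
Therefore, if $(\chi_1,\xi_1,B_1)$ is followed in time by $(\chi_2,\xi_2,B_2)$, the block
$(\chi_1\chi_2,\,\xi_1+\chi_1\xi_2,\,B_1+\chi_1B_2)$ acts on fields by composition, the later
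block acting first.

\subsection{Windows and pauses}

Let $I$ and $B$ be functions of a Brownian motion $\hat W$ on $[0,1]$, where $I$ takes finitely many
values and $B=\int_0^1\hat b_rd\hat W_r$ is bounded. A \emph{window} of length $\delta$ is the interval
$[t,t+\delta]$ with $I$ and $B$ evaluated at $\hat W_r=\delta^{-1/2}(W_{t+\delta r}-W_t)$.
Given fields $U_i=(u_i,s_i)$, the \emph{frozen field} $U^0=(u,s)$ is defined by
\begin{equation} \label{frozen}
s(x)=\frac1x\log\E e^{xs_I(x)},\qquad u=\E[u_I+s_I]-s+\Gamma,\qquad
\Gamma(x)=\E\int_0^1\hat b_r\sigma^x_rdr.
\end{equation}
Here $\sigma^x$ is the $\hat W$-integrand of $x^{-1}\log\E_re^{xs_I(x)}$, and all formulas are extended
to $x=0$ by continuity.

\begin{lemma} \label{lem:window}
Let $R<R'$, and let $U_i$ be fields on $[-R',R']$. There is a $\delta_0>0$, depending only on
$R$, $R'$ and bounds for $\norm{B}_\infty$ and $\norm{U_i}_{C^1}$, with the following property.
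For $\delta\le\delta_0$, there is a field $U^\delta$ on $[-R,R]$ such that for all $H\in\F_t$,
every solution on $[t,t+\delta]\times H$ with $|X|\le R$ and
$(Y,S)_{t+\delta}=U_I(X_{t+\delta})$ satisfies $(Y,S)_t=U^\delta(X_t)$.
As $\delta\to0$, $U^\delta\to U^0$ in $C^1[-R,R]$.
\end{lemma}

\begin{proof}
Rescale the window to $[0,1]$. The first equation in \eqref{N} becomes $dX=\delta Ydr$, while the
other two keep their form. For $X\in\bbS^\infty$ with $\norm{X}_\infty<R'$, let $(S,\sigma)$ solve
the last equation with $S_1=s_I(X_1)$, and put
$$
Y_r=\E_r\Big[u_I(X_1)+\int_r^1\big(\hat b\sigma-\tfrac12X\sigma^2\big)dr'\Big].
$$
We claim that $\Psi:X\mapsto(Y,S)$ is bounded, Lipschitz and continuously Fr\'echet
differentiable, with bounds depending only on the quantities in the statement. The argument is the
usual one for quadratic BSDEs (compare Ankirchner et al., 2007).

For a second input $X'$,
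$$
d(S'-S)=-\tfrac12\big(X(\sigma+\sigma')(\sigma'-\sigma)+(X'-X)\sigma'^2\big)dr+(\sigma'-\sigma)d\hat W.
$$
So by \eqref{lin}, $X\mapsto(S,\sigma)\in\bbS^\infty\times\bbH^2_\bmo$ is Lipschitz. For
$\tilde X=X'-X$, let $(\tilde S,\tilde\sigma)$ solve the linear BSDE with $\theta=X\sigma$,
$g=\frac12\tilde X\sigma^2$ and $\zeta=s_I'(X_1)\tilde X_1$. Then $S'-S-\tilde S$ solves the linear
BSDE with the same $\theta$, a terminal value of size $o(\|\tilde X\|_\infty)$ and
$g=\frac12X(\sigma'-\sigma)^2+\frac12\tilde X(\sigma'^2-\sigma^2)$. By \eqref{lin},
$(\tilde S,\tilde\sigma)$ is the derivative in the direction $\tilde X$. The same estimate, applied to
the difference of the linear equations at two base points, shows that the derivative is continuous
in $X$. Finally, $Y$ is the sum of $\E_\cdot u_I(X_1)$ and bounded multilinear expressions in
$(X,\sigma)$. This proves the claim.

For small $\delta$ and $|x|\le R$, the map $X\mapsto x+\delta\int_0^\cdot Ydr$ is a
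$\frac12$-contraction of the closed ball of radius $(R+R')/2$. By the implicit function theorem, its
fixed point $X^{x,\delta}$ is $C^1$ in $(x,\delta)$, up to $\delta=0$. It is adapted to $\hat W$, so
$U^\delta(x):=\Psi(X^{x,\delta})_0$ is deterministic. For $\delta=0$, the processes $e^{xS}$ and
$Y+S+\int_0^\cdot\hat b\sigma dr$ are martingales, which gives \eqref{frozen}.

Now take a solution on $H$, fix $|x|\le R$ and $a>0$, and let $H'=H\cap\{|X_0-x|\le a\}$. The
process equal to $X$ on $H'$ and to $X^{x,\delta}$ elsewhere is the fixed point for a random initial
value within distance $a$ of $x$. So it is within $2a$ of $X^{x,\delta}$, and
$|(Y_0,S_0)-U^\delta(x)|\le Ca$ on $H'$. Letting $x$ and $a$ run through the rationals finishes the proof.
\end{proof}

\begin{remark} \label{rem:sym}
Equation \eqref{N} is invariant under $(X,Y,S)\mapsto-(X,Y,S)$. So replacing all $U_i$ by
$-U_i(-\,\cdot)$ replaces $U^\delta$ by $-U^\delta(-\,\cdot)$. Also, $U^\delta$ does not change if
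$I$ and $B$ are evaluated at $-\hat W$ instead of $\hat W$.
\end{remark}

A \emph{pause} is a block of the form $(1,0,0)$.

\begin{lemma} \label{lem:pause}
Let $R<R'$, and let $U$ be a field on $[-R',R']$ with $\Delta u'<1$ and $\Delta|u|\le R'-R$.
Within radius $R$, a pause of length $\Delta$ carries $U$ to $U\circ\Phi^{-1}$, where
$\Phi(y)=y-\Delta u(y)$.
\end{lemma}

\begin{proof}
Extend $U$ to a bounded field on $\bbR$ with bounded derivative and $\sup\Delta u'<1$. The fields
$U_r=U\circ(\mathrm{id}-ru)^{-1}$, $0\le r\le\Delta$, are uniformly bounded in $C^1$. Apply Lemma
\ref{lem:window} to $U_r$ with constant $I$ and $B=0$. The fixed point in its proof is the straight
line along which $(Y,S)$ is constant, so $U_r^\delta=U_{r+\delta}$. Since $\delta_0$ does not depend
on $r$, finitely many steps cover the pause.
\end{proof}

The frozen formula \eqref{frozen} and the map $U\mapsto U\circ\Phi^{-1}$ are continuous in $C^1$ on
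compact intervals, the latter as long as $\Delta u'<1$. So for a finite succession of windows and
pauses, the window lengths can be chosen one after the other, backwards in time, such that all
resulting fields are arbitrarily $C^1$-close to those computed with \eqref{frozen}.

We also record that, with $\mathrm{Var}_y$ the variance under the weight $e^{ys_I(x)}$,
\begin{equation} \label{der}
s'(x)=\E\big[e^{x(s_I(x)-s(x))}s_I'(x)\big]+\frac1{x^2}\int_0^xy\,\mathrm{Var}_y(s_I(x))\,dy.
\end{equation}
In particular, frozen windows and pauses preserve the property $s'>0$.

\subsection{Three types of windows}

Suppose $I$ takes the values $\pm1$. Let $d=s_1(x)-s_{-1}(x)$ and $p_r=\E_r1_{\{I=1\}}$. Then
\begin{equation} \label{two}
\sigma^x_rd\hat W_r=d\cdot g(xd,p_r)\,dp_r,\qquad g(z,p)=\frac{(e^z-1)/z}{1-p+pe^z}.
\end{equation}
Since $\E\langle p\rangle_1=p_0(1-p_0)$, the choice $B=\theta(p_1-p_0)$ gives
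$\Gamma=\theta p_0(1-p_0)\,d\cdot G_{p_0}(xd)$, where $G_{p_0}$ is an average of the functions
$g(\cdot,p)$, $0\le p\le1$. So $G_{p_0}(0)=1$, and all derivatives of $G_{p_0}$ are bounded on
compact sets, uniformly in $p_0$. As $g(-z,p)=g(z,1-p)$, the function $G_{1/2}$ is even.

\medskip\noindent
\emph{Default with parameters $\eps,\kappa$.} Here $p_0=1-\eps$, $\theta=\kappa/\eps$,
$\chi=1_{\{I=1\}}$ and $\xi=0$. The function $x^{-1}\log(\eps+(1-\eps)e^{xs})-(1-\eps)s$ is smooth
in $(x,s,\eps)$ and vanishes if $x=0$ or $\eps=0$. So the frozen field obtained from $U=(u,s)$ is
\begin{equation} \label{default}
(1-\eps)\big(u+\kappa s,\;s\big)+\eps x\,\Theta(x,s(x)),
\end{equation}
where $\Theta$ and its first derivatives are bounded on compact sets, uniformly in $\eps$ and $\kappa$ as
long as $\kappa/\eps$ stays bounded.

\medskip\noindent
\emph{Coin of size $a$.} Here $I=\mathrm{sign}\,\hat W_1$, $\chi=1$ and $\xi=aI$. The frozen
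field is
\begin{equation} \label{coin}
(u-f_a+\Gamma,\;s+f_a),\qquad f_a(x)=x^{-1}\log\cosh(ax),
\end{equation}
and $\Gamma$ does not depend on $U$. The function $f_a$ is odd, with $|f_a|<a$ and
$0<f_a'\le a^2/2$. If $B=cI$, then $\Gamma(x)=caG_{1/2}(2ax)$.

\medskip\noindent
\emph{Lottery.} Here $B=\xi=0$ and $\chi=1$. The outcome $I$ decides which of finitely many blocks of
equal length comes next. Together they form a block.

\begin{lemma} \label{lem:dense}
Let $\phi\in C^1(\bbR)$ be odd with compact support, and let $\delta>0$. There is a coin of size $1$,
with $B$ invariant under $\hat W\mapsto-\hat W$, for which $\Gamma$ is odd and
$(1+|x|)|\Gamma-\phi|+|\Gamma'-\phi'|\le\delta$ on $\bbR$.
\end{lemma}

\begin{proof}
Put $m=2p-1$ and $z=\tanh x$. Then \eqref{two} reads $\sigma^xd\hat W=(z/x)(1+zm)^{-1}dm$. Let
$\psi$ be odd and continuous with support in $[-1/2,1/2]$. Take $B=\int_0^\varrho\psi(m)dm$, where
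$\varrho$ is the first time this integral reaches $\pm K$, or $1$ if it does not. Then
$\Gamma(x)=(z/x)Q(z)$, where $Q$ is odd and, as $K\to\infty$,
$$
Q(z)=\E\int_0^\varrho\frac{\psi(m)}{1+zm}\,d\langle m\rangle\;\longrightarrow\;
\int\frac{\psi(y)(1-|y|)}{1+zy}\,dy\qquad\mbox{in } C^1[-1,1].
$$
We have used that the expected local time of $m$ at $y$ is $1-|y|$. If $j$ is odd and
$\psi(y)(1-|y|)$ is the $j$-th derivative of a narrow even mollifier, the limit is $C^1$-close to
$j!z^j$. By linearity in $\psi$, $Q$ can approximate any odd function in $C^1[-1,1]$. One such function
is $\tanh x\mapsto x\phi(x)/\tanh x$, and the lemma follows.
\end{proof}

\section{Creating and sharpening a front} \label{sec:fronts}

We now construct fields whose price component rises by a fixed amount over a very short interval,
on which the trading rate is close to zero. For a field on $[-1,1]$, write
$L(a)=\sup_{a\le|x|\le1}|U'(x)|$.

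\begin{definition}
Let $0<\eps<1$ and $w=\eps^{16}$. An odd field $U=(u,s)$ on $[-1,1]$ is a $w$-front if
\begin{itemize}
\item[{\rm (F1)}] $s'>0$, $|U'|\le\eps^{-21}$ and $|u'|\le\eps^{-10}/2$ on $[-1,1]$
\item[{\rm (F2)}] $|u|\le\eps^{11}$ on $[-w,w]$, and $s(w)-s(\eps w)\le\eps$
\item[{\rm (F3)}] $L(4^{-j}w)\le\eps^{-3j}$ for $j=1,\dots,6$.
\end{itemize}
\end{definition}

\begin{proposition} \label{prop:first}
For every sufficiently small $\eps$, there is a constant $M$ such that the following holds for all
$R\ge1$. There exists a block of length at most $2\eps$, with $\chi=1$, $|\xi|\le2$ and $|B|\le M$,
that carries the zero field within radius $R$ to a field $U$ satisfying $xu(x)\le1$ on $[-R,R]$.
On $[-1,1]$, $U$ is a $w$-front with $2/5\le s(w)\le2$ and $L(w)\le2$.
\end{proposition}

\begin{proof}
The block consists of two coins of size $1$ separated by a pause of length $\eps$. We first compute
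with frozen fields on $\bbR$. Choose an odd $C^1$ function $\Phi_0$ such that
$$
\Phi_0(1)=\eps^{18},\qquad\Phi_0'\ge\eps^{19}\mbox{ on }\bbR,\qquad\Phi_0'\ge1\mbox{ on }[1,\infty),
\qquad\Phi_0(y)=y+\eps f_1(y)\mbox{ for } y\ge2.
$$
For the later coin, use Lemma \ref{lem:dense} with $\phi=f_1+(\mathrm{id}-\Phi_0)/\eps$. It produces
the field $(\Gamma-f_1,f_1)$, and the map $\Phi$ of the pause is close to $\Phi_0$ in $C^1(\bbR)$. Let
$(u_1,s_1)$ be the field after the pause has acted. Then $s_1=f_1\circ\Phi^{-1}$, and $xu_1(x)\le0$ for
$|x|\ge3$.

Let $\zeta$ be an even smooth cutoff with values in $[0,1]$ that equals $1$ on $[-3,3]$. For the
earlier coin, use Lemma \ref{lem:dense} with $\phi=-\zeta(u_1-f_1)$. This gives
$$
u=(1-\zeta)(u_1-f_1)+\Gamma-\phi,\qquad s=s_1+f_1.
$$
If the approximations are good enough, $xu(x)\le1/2$ on $\bbR$, and on $[-1,1]$ the field is as close
as we wish in $C^1$ to $(0,\tilde s)$, where $\tilde s=f_1\circ\Phi_0^{-1}+f_1$. One has
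$0<\tilde s'\le\eps^{-19}$, $\tilde s'(x)\le1$ for $|x|\ge\eps^{18}$, and
$2/5<f_1(1)\le\tilde s(w)<2$. So all required inequalities hold strictly.

The variables $B$ of the two coins are now fixed, and they determine $M$. Given $R$, it remains to
make the two windows short. The resulting field is odd by Remark \ref{rem:sym}.
\end{proof}

The next result halves the width of a front at a small price. A random shift first spreads the front
into an almost linear ramp. A trading rate proportional to the price then compresses the ramp
nearly to a point. We compute that the compression more than undoes the spreading.

\begin{proposition} \label{prop:sharp}
There are absolute constants $C_0,\bar\eps>0$ with the following property. Let $\eps\le\bar\eps$, and
let $U$ be a $w$-front with $1/4\le s(w)\le3$ and $L(w)\le4$. Then there is a block that carries $U$
within radius $1$ to a $(w/2)$-front $U^*$, and
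\begin{itemize}
\item[{\rm a)}] its length, $\norm{\xi}_\infty$, $\norm{B}_\infty$ and $\bbP[\chi=0]$ are at most $C_0\eps$
\item[{\rm b)}] $|s^*(w/2)-s(w)|\le C_0\eps$ and $L^*(w/2)\le L(w)+C_0\eps$
\item[{\rm c)}] the block contains a deterministic time $r$ such that every solution as in Definition
\ref{def:block} with $|Y|\le1/w$ satisfies $\bbP[H\cap\{|S_r|<1/5\}]\le C_0\eps$.
\end{itemize}
\end{proposition}

\begin{proof}
Set
$$
\ell=\eps^{12},\qquad\Delta=\eps^{10},\qquad\eta=\eps^8,\qquad A=s(w),
$$
and extend $U$ affinely to $[-2,2]$. All constants $C$ and $O(\cdot)$-terms are absolute. In
chronological order, the block consists of
\begin{center}
default, \ pause, \ default, \ lottery, \ pause, \ coin,
\end{center}
where both pauses have length $\Delta$. Going backwards, each field is evaluated on a slightly smaller
interval than the previous one, and the last on $[-1,1]$. In Steps 1--4, we use frozen fields and let
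the outcome $h$ of the lottery be uniform on $[-\ell,\ell]$. Averages over $h$ are denoted by
$\langle\cdot\rangle$.

\medskip\noindent
Step 1: The coin, the later pause and the lottery.\\
Given $h$, the coin has size $\eps$ and $B=hI/(\eps\Delta)$, so that $|B|\le\eps$ and
$\Gamma=hk/\Delta$ with $k(x)=G_{1/2}(2\eps x)$. Note that $k-1=O(\eps^2x^2)$ and $k'=O(\eps^2)$.
After the pause, the field is
$$
U^h(x)=\big(u-f_\eps+hk/\Delta,\;s+f_\eps\big)(\alpha),
$$
where $\alpha=\alpha(x,h)$ solves
$$
x=\alpha-\Delta(u-f_\eps)(\alpha)-hk(\alpha).
$$
By (F1), the right side has derivative at least $1/3$ in $\alpha$. So $\alpha$ increases in $x$ and
$h$, and $\partial_h\alpha=k(\alpha)\partial_x\alpha$. Put $\alpha_\pm(x)=\alpha(x,\pm\ell)$. Since
$|u(y)-u(y')|\le2\eps^{11}+4|y-y'|$ and $u(0)=0$,
\begin{equation} \label{alpha}
\alpha(x,h)=x+h+O(\eps^{21}+\eps^{10}|x|),\qquad\alpha_+-\alpha_-=2\ell(1+O(\eps)).
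\end{equation}
Let $J=s(\alpha_+)-s(\alpha_-)$. For $|x|\ge3\ell$, the interval $[\alpha_-,\alpha_+]$ does not meet
$[-w,w]$, and then $J\le C\ell$. So for all $x$,
\begin{equation} \label{J}
0<J\le2A+C\ell\quad\mbox{and}\quad|x|J(x)\le C\ell.
\end{equation}
Changing variables from $h$ to $\alpha$ and using $\alpha^2|U'(\alpha)|\le C$, we obtain
$$
\frac{d}{dx}\langle U(\alpha)\rangle=\frac1{2\ell}\int_{\alpha_-}^{\alpha_+}\frac{U'}{k}\,d\alpha
=\frac{U(\alpha_+)-U(\alpha_-)}{2\ell}+O(\eps^2).
$$
The terms $f_\eps$ and $hk/\Delta$ contribute $O(\eps^2)$ to $\langle U^h\rangle'$.

Let $\bar U=(\bar u,\bar s)$ be the odd field produced by the lottery. By \eqref{frozen},
$\bar u+\bar s=\langle u^h+s^h\rangle$. The oscillation of $h\mapsto s^h(x)$ is
$\omega=J+O(\eps^2\ell)$, and $\langle s^h\rangle'\le\omega/\ell$. So \eqref{der} and \eqref{J} give
$$
|\bar s'-\langle s^h\rangle'|\le C|x|\omega^2/\ell+\omega^2\le C\omega.
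$$
Altogether,
\begin{equation} \label{avg}
\bar U'=\frac{U(\alpha_+)-U(\alpha_-)}{2\ell}+O(\eps+J).
\end{equation}
In particular,
\begin{equation} \label{crude}
|\bar u'|\le C/\eps,\qquad0<\bar s'\le C/\ell,\qquad|x|\bar s'(x)\le C.
\end{equation}

\medskip\noindent
Step 2: The two defaults and the earlier pause.\\
Let the later default have parameters $\eps,\kappa$ and the earlier one $\eps,-\kappa-c$, where
$$
\kappa=\frac{(1-\eta)\ell}{(1-\eps)\Delta A}=O(\eps^2),\qquad c=\frac{u(w)}{A}=O(\eps^{11}).
$$
By \eqref{default}, \eqref{avg} and \eqref{crude}, the map $\Phi$ of the pause between them is odd
and satisfies
\begin{equation} \label{Phi}
\Phi'=1-(1-\eta)\frac{\ell}{A}\bar s'+O(\Delta/\eps)=1-(1-\eta)\frac{J}{2A}+O(\eps^9).
\end{equation}
So by \eqref{J}, $\eta/2\le\Phi'\le1+\eps$. Applying \eqref{default} again, we find that the final
field is given by
\begin{equation} \label{final}
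U^*(\Phi(y))=(1-\eps)^2\big(\bar u-c\bar s,\;\bar s\big)(y)+\rho(y),\qquad
\rho(0)=0,\quad|\rho'|\le C\eps.
\end{equation}
Indeed, as $|\Phi(y)|\le2|y|$, the derivatives in $y$ of both $\Theta$-terms are at most
$C\eps(1+|y|\bar s'(y))$.

\medskip\noindent
Step 3: Three regions.\\
The following statements are consequences of (F2), \eqref{alpha}, \eqref{avg} and \eqref{Phi}.
\begin{itemize}
\item[(i)] If $0\le y\le\ell-2w$, then $\alpha_-\le-w$ and $\alpha_+\ge w$. So $J\ge2A$,
$\Phi'\le2\eta$ and $\bar U'=U(w)/\ell+O(1)$.
\item[(ii)] If $0\le y\le\ell-2\eps w$, then $\alpha_-\le-\eps w$ and $\alpha_+\ge w$. So
$J\ge2A-\eps$ and $\Phi'\le C\eps$.
\item[(iii)] If $\eps w\le a\le w$ and $y\ge\ell+a+\eps w$, then $\alpha_-\ge a$. So $J\le2\eps$,
$\Phi'=1+O(\eps)$ and
$$
|\bar U'|\le L(w)+\frac{w}{2\ell}L(a)+C\eps.
$$
\end{itemize}
Integrating the bounds on $\Phi'$ yields
\begin{equation} \label{where}
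\Phi(\ell-2w)\le2\eps^{20},\qquad\Phi(\ell+4w)\ge w,\qquad
\Phi(\ell+a+\eps w)\le a+C\eps w\quad\mbox{for }\eps w\le a\le w.
\end{equation}

\medskip\noindent
Step 4: $U^*$ is a $(w/2)$-front.\\
The parameter belonging to $w/2$ is $\eps_*=2^{-1/16}\eps$. We have $(s^*)'>0$ by \eqref{der}. From
\eqref{crude}, \eqref{final} and $\Phi'\ge\eta/2$, one gets $|(U^*)'|\le C\eps^{-20}$ and
$|(u^*)'|\le C\eps^{-9}$. This gives (F1).

By (i) and the choice of $c$, $|\bar u'-c\bar s'|\le C$ on $[0,\ell-2w]$. On $[\ell-2w,\ell+4w]$, the
same quantity is at most $C/\eps$. So by \eqref{final} and \eqref{where},
$|u^*|\le C(\ell+w/\eps)\le C\eps^{12}$ on $[0,w]$. Similarly, $s^*(\Phi(\ell-2w))=A+O(\eps)$, and
$s^*\circ\Phi$ increases by at most $Cw/\ell=C\eps^4$ over $[\ell-2w,\ell+4w]$. The image of this
interval under $\Phi$ contains $[\eps_*w/2,w/2]$. This gives (F2) and the first half of b).

For $4^{-7}w\le a\le w/4$, \eqref{where} shows that every $x\ge2a$ is the image of a point in region
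(iii). Therefore,
$$
L^*(2a)\le L(w)+C\eps+\eps^4L(a).
$$
Take $a=4^{-j-1}w$ with $0\le j\le6$. Then $L(a)\le\eps^{-3j-3}$, by (F3) if $j\le5$ and by (F1) if
$j=6$. Hence $L^*(4^{-j}w/2)\le L(w)+C\eps+\eps^{1-3j}$. For $j=0$, this is the second half of b), and
for $j\ge1$, it implies (F3). If $\bar\eps$ is small and $C_0$ is large, all these inequalities are strict.

\medskip\noindent
Step 5: Windows of positive length.\\
Let $h$ be uniform on a symmetric equidistant grid from $-\ell$ to $\ell$ of mesh at most $w$, realized as an
odd function of $\hat W_1$. As the mesh tends to zero, the frozen field of the lottery converges to
$\bar U$ in $C^1$. Choose a fine grid, and then short windows, all of length at most $w^2$. By Lemmas
\ref{lem:window} and \ref{lem:pause}, the strict inequalities of Step 4 persist. By Remark
\ref{rem:sym}, the fields belonging to $h$ and $-h$ are reflections of each other, and the final field is
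odd. Property a) is clear from the choice of the parameters.

For c), let $[r',r]$ be the window of the lottery. If $|x|\le1$ and $|x+h|\ge2w$, then
$|\alpha(x,h)|\ge w$ by \eqref{alpha}, and so $|s^h(x)|\ge1/4$. We make the window of the coin so short
that this holds with $1/5$ for the actual field. Now $|X_r-X_{r'}|\le w$, and $h$ is independent of
$\F_{r'}$. So
$$
\bbP[H\cap\{|S_r|<1/5\}]\le\bbP[\chi=0]+\sup_x\bbP[|x+h|\le3w]\le2\eps+Cw/\ell. \qedhere
$$
\end{proof}

\section{An economy without equilibrium} \label{sec:main}

We can now put the blocks together.

\begin{theorem} \label{thm:main}
Let $T,\lambda>0$, and let $\gamma^1\ne\gamma^2$ be positive. There exist a bounded dividend $D$ and
processes $\beta^1,\beta^2\in\bbH^2_\bmo$ with bounded integrals $\int_0^\cdot\beta^idW$ for which there
is no equilibrium with a bounded price. Neither is there one with $v\in\bbH^2_\bmo$, nor one whose
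price is a martingale under an equivalent probability measure.
\end{theorem}

\begin{proof}
A martingale with bounded terminal value is bounded. So by Lemma \ref{lem:red}, it suffices to find
bounded $\xi$ and $B$ for which \eqref{N}--\eqref{bc} has no solution.

\medskip\noindent
Step 1: The data.\\
Let $\tau=\min(T/2,1/100)$, $\eps_n=2^{-n/16}\eps_0$ and $w_n=\eps_n^{16}$. Choose $\eps_0$ so small
that Propositions \ref{prop:first} and \ref{prop:sharp} apply and
$2\eps_0+C_0\sum_{n\ge0}\eps_n\le\tau$. Let $(\chi_0,\xi_0,B_0)$ and $U_0$ be given by Proposition
\ref{prop:first} for $\eps_0$ and $R=1+\sqrt T(M+1)$. For $n\ge1$, Proposition \ref{prop:sharp} provides a
block $(\chi_n,\xi_n,B_n)$ carrying $U_{n-1}$ to a $w_n$-front $U_n$. The induction continues because,
by b), all $U_n$ satisfy $1/4\le s_n(w_n)\le3$ and $L_n(w_n)\le4$.

The total length of the blocks is at most $\tau$. So we can place block $n$ on $[t_n,t_{n-1}]$, where
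$2\tau\ge t_{-1}>t_0>t_1>\dots$ and $t_n\downarrow\tau$. Put $E=\{W_\tau>0\}$ and
$$
\Pi_n=1_E\prod_{m>n}\chi_m,\qquad\xi=\sum_{n\ge0}\Pi_n\xi_n,\qquad
B=1_{E^c}-\tfrac12+\sum_{n\ge0}\Pi_nB_n.
$$
Then $\Pi_n$ is $\F_{t_n}$-measurable, and $\Pi_n\to1_E$ a.s.\ by the Borel--Cantelli lemma.
Moreover, $\E B=0$, $|\xi|\le3$, $|\E_{t_0}B|\le1$ and $|B|\le M+1$. On $[t_n,t_{n-1}]$, the integrand $b$
of $B$ is $\Pi_n$ times that of $B_n$. Assume from now on that $(X,Y,S)$ solves \eqref{N}--\eqref{bc}.

\medskip\noindent
Step 2: The solution follows the fields.\\
We claim that for all $n\ge-1$,
\begin{equation} \label{follow}
(Y_{t_n},S_{t_n})=\Big(0,\sum_{m>n}\Pi_m\xi_m\Big)+\Pi_nU_n(X_{t_n}),
\end{equation}
where $U_{-1}=0$. For $n=-1$, this holds since $\xi$ is $\F_{t_{-1}}$-measurable. By \eqref{XY},
$|X|\le R$. So \eqref{follow} holds for $n=0$, and consequently $X_{t_0}Y_{t_0}\le1$. Using \eqref{XY}
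with $t'=t_0$, we get $X_tY_t\le3/2$, and hence $X_t^2\le3t\le1$, for $t\le t_0$. Radius $1$ is therefore
enough for all other blocks, and \eqref{follow} follows by induction.

\medskip\noindent
Step 3: A gap at time $\tau$.\\
One has $xs_n(x)\ge0$ and $|u_n(x)|\le\eps_n^{11}+4|x|$. Since $Y$ is bounded, Proposition
\ref{prop:sharp} c) applies for large $n$ to $S-\sum_{m>n}\Pi_m\xi_m$ on $H=\{\Pi_n=1\}$. Letting
$n\to\infty$ and using the continuity of $X,Y,S$, we obtain
\begin{equation} \label{gap}
|S_\tau|\ge\tfrac15,\quad X_\tau S_\tau\ge0,\quad|Y_\tau|\le4|X_\tau|\quad\mbox{on } E,
\qquad Y_\tau=S_\tau=0\quad\mbox{on } E^c.
\end{equation}
In particular, $|Y_\tau|\le20X_\tau S_\tau$ a.s.

\medskip\noindent
Step 4: The price vanishes on $[0,\tau]$.\\
Let $q_t=\E_t1_{E^c}$. Then $dq_t=b_tdW_t$ on $[0,\tau]$, and $0<q_t<1$ for $t<\tau$. The process
$V=Y+qS$ has drift $\frac12(1-q)X\sigma^2$, and $V_\tau=Y_\tau$ by \eqref{gap}. So
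$K:=\sup_{t\le\tau}\E|V_t|$ satisfies
\begin{equation} \label{K}
K\le20\,\E[X_\tau S_\tau]+\frac12\E\int_0^\tau|X|\sigma^2dt.
\end{equation}
Recall that $|S|\le3$. It\^o's formula for $XS$ gives
\begin{equation} \label{energy}
\E[X_\tau S_\tau]+\E\int_0^\tau qS^2dt+\frac12\E\int_0^\tau X^2\sigma^2dt
=\E\int_0^\tau SVdt\le3\tau K,
\end{equation}
and the three terms on the left are nonnegative. Next, $S^2$ has drift $(1-XS)\sigma^2$, and $|X|$ is
absolutely continuous with derivative at most $|V|+q|S|$ in absolute value. So It\^o's formula for
$|X|S^2$ and \eqref{energy} yield
$$
\E\int_0^\tau|X|\sigma^2dt\le3\,\E[X_\tau S_\tau]+9\tau K+3\,\E\int_0^\tau qS^2dt
+3\,\E\int_0^\tau X^2\sigma^2dt\le27\tau K.
$$
All local martingales here are martingales, since the processes are bounded and have integrable
drifts. Now \eqref{K} gives $K\le74\tau K$, and as $\tau\le1/100$, it follows that $K=0$. By
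\eqref{energy} and continuity, $S=0$ on $[0,\tau]$. This contradicts \eqref{gap} because $\bbP[E]=1/2$.
\end{proof}

\begin{remark}
Both heterogeneity and costs are needed. If $\gamma^1=\gamma^2$, the price equation in \eqref{hmp}
decouples, and the results of Herdegen et al.\ (2021) give an equilibrium with bounded price for all
bounded dividends and endowments. Without costs, the price in zero net supply solves a linear BSDE with
a coefficient in $\bbH^2_\bmo$, which has a bounded solution. The theorem is also consistent with
existence for close risk aversions and fixed data, since the endowments in \eqref{data} grow like
$|\gamma^1-\gamma^2|^{-1}$.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} makes no claim about unbounded prices of the bounded dividend. Such prices admit no
equivalent martingale measure, and Herdegen et al.\ (2021) have to exclude them to obtain uniqueness even
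without costs. Our construction also relies on zero net supply, in Remark \ref{rem:sym} and in Step 4
among other places. We have not treated a prescribed nonzero supply.
\end{remark}

\end{document}
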